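\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}
\def\cL{\mathcal{L}}
\def\cZ{\mathcal{Z}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assume}[theorem]{Assumption}

\begin{document}
\title[Space-time periodic reaction-diffusion equations]{Global convergence of front-like solutions of space-time periodic reaction-diffusion equations on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-time behavior of solutions of $u_t=u_{xx}+f(t,x,u)$, where $f$ is multistable, $T$-periodic in $t$ and $L$-periodic in $x$. Each step of the minimal propagating terrace carries a circle homeomorphism with rotation number $cT/L$, where $c$ is the speed of the step. We prove that if the speeds are distinct, and in particular if $f$ is bistable, then every solution with front-like initial data converges uniformly to a stack of fixed fronts. When $cT/L$ is irrational, the limit is a steepest front and the convergence is exponential. When $cT/L=m/n$, the limit is a front that is invariant under translation by $(nT,mL)$; this includes pinned fronts. The rational case is the typical one: it holds for an open dense set of bistable nonlinearities, for which no continuous pulsating wave exists. The main ingredient is a convergence theorem for localized solutions of time-periodic equations on the line with arbitrary spatial dependence.
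\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the Cauchy problem
\begin{subequations}\label{E}
\begin{align}
&u_t=u_{xx}+f(t,x,u), && x\in\R,\ t>0,\label{eq}\\
&u(0,x)=u_0(x), && x\in\R,
\end{align}
\end{subequations}
where $f$ and $f_u$ are locally H\"older continuous on $\R^3$ and, for some $T,L>0$,
\[
f(t+T,x,u)=f(t,x+L,u)=f(t,x,u).
\]
A solution of \eqref{eq} with these two periods will be called a {\bf periodic solution}. We suppose that $0$ and some $p>0$ are periodic solutions. We ask what becomes of a solution that starts close to $p$ near $x=-\infty$ and close to $0$ near $x=+\infty$.

For $f=f(u)$, such a solution approaches a stack of traveling waves with ordered speeds. This was proved by Fife and McLeod \cite{FM} and, in great generality, by Pol\'a\v{c}ik \cite{P}. Ducrot, Giletti and Matano \cite{DGM} named the stack a propagating terrace and constructed it for $f=f(x,u)$. Further results for spatially periodic equations are in \cite{DHZ,GM,GR1,GR2}. The convergence theorems of these papers concern non-zero speeds; the case of zero speed is explicitly set aside in \cite{GM,GR2}. For $f=f(t,u)$, convergence to the terrace was established by Ding and Matano \cite{DM}, whose paper is our starting point.

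In each of these settings the equation has a continuous symmetry. It turns one moving front into a one-parameter family of fronts, and the proofs slide the solution along this family. When $f$ depends on both $t$ and $x$, only the lattice $T\Z\times L\Z$ of symmetries is left, and much less is known. Waves of monostable type were constructed in \cite{NRX,N1,FYZ}. Zlato\v{s} \cite{Z} proved existence and attractivity of transition fronts for inhomogeneous bistable reactions that satisfy a quantitative hypothesis. We are not aware of a convergence theorem for general space-time periodic equations, even bistable ones.

We prove such a theorem here. The limit depends on whether the speed $c$ of a front is {\bf resonant}, that is, whether $cT/L$ is rational. Zero speed is one of the resonances. Resonance is generic, and in its presence the usual family of waves is typically absent, so a different method is needed.

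\subsection{Fronts and steepness: some definitions}
For a periodic solution $q$, let $\mu(q)$ be the principal eigenvalue of
\[
\varphi_t-\varphi_{xx}-f_u(t,x,q)\varphi=\mu\varphi,\qquad \varphi>0\ \hbox{ periodic in $(t,x)$}
\]
(see \cite{H}), and let $\varphi_q\geq1$ be an eigenfunction. We call $q$ {\bf linearly stable} if $\mu(q)>0$ and {\bf linearly unstable} if $\mu(q)<0$.

\begin{definition}
Let $q^-<q^+$ be periodic solutions. A {\bf front} connecting $q^-$ to $q^+$ with speed $c$ is an entire solution $W$ such that $q^-<W<q^+$ and $W-q^\pm\to0$ as $x-ct\to\mp\infty$, uniformly in $t\in\R$.
\end{definition}

\begin{definition}
An entire solution $w$ with $0\leq w\leq p$ is {\bf steepest} if, for every entire solution $\tilde w$ with $0\leq\tilde w\leq p$, there are no $t$ and $x<x'$ with $w(t,x)<\tilde w(t,x)$ and $w(t,x')>\tilde w(t,x')$. The set of steepest solutions is denoted by $\cS$. Its periodic elements are called {\bf platforms}. The elements of $\cS$ lying strictly between two consecutive platforms form a {\bf step}.
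\end{definition}

\subsection{The minimal propagating terrace}
Our first statement is preparatory. It adapts the steepness method of \cite{DGM,GM,DM}; see also the critical waves of \cite{S,N2}. We give $\cS$ the topology of locally uniform convergence.

\begin{theorem}\label{terrace}
Distinct elements of $\cS$ are strictly ordered, and $w\mapsto w(0,0)$ is a homeomorphism of $\cS$ onto $[0,p(0,0)]$. Moreover:
\begin{itemize}
\item[(i)] Each step is a continuous increasing family $(U_\theta)_{\theta\in\R}$ of fronts that connect the two adjacent platforms and have a common speed $c$. One has
\begin{equation}\label{equiv}
U_\theta(t,x-L)=U_{\theta+1}(t,x),\qquad U_\theta(t+T,x)=U_{g(\theta)}(t,x),
\end{equation}
where $g$ is the lift of a circle homeomorphism with rotation number $cT/L$.
\item[(ii)] A higher step is never faster than a lower one.
\end{itemize}
\end{theorem}

We call the collection of platforms and steps the {\bf minimal propagating terrace}. Our multistability hypothesis is the following.

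\begin{assume}\label{stable}
Every platform is linearly stable.
\end{assume}

\begin{prop}\label{suff}
Under Assumption \ref{stable} there are finitely many platforms. The assumption holds if $0$ and $p$ are linearly stable and $\mu(q)\neq0$ for every periodic solution $q$ between them.
\end{prop}

Under Assumption \ref{stable} we write $p=p_0>p_1>\dots>p_N=0$ for the platforms, and $c_i$ for the speed of the step between $p_i$ and $p_{i-1}$. Thus $c_1\leq\dots\leq c_N$. We put $c_0=-\infty$ and $c_{N+1}=+\infty$.

\subsection{Convergence to a propagating terrace}
Say that a continuous $L$-periodic function is {\it attracted by} $q$ if the solution starting from it approaches $q$ uniformly as $t\to\infty$. The initial data are measurable and front-like in the following sense.
\begin{itemize}
\item[{\bf (H)}] {\it There are $\psi_1,\psi_2$ attracted by $p$ and $\psi_3,\psi_4$ attracted by $0$ such that $\psi_3\leq u_0\leq\psi_1$ on $\R$, $u_0\geq\psi_2$ near $-\infty$, and $u_0\leq\psi_4$ near $+\infty$.}
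\end{itemize}
No monotonicity and no decay rate are required. The next theorem is our main result.

\begin{theorem}\label{main}
Let Assumption \ref{stable} hold, and let $u$ solve \eqref{E} with $u_0$ satisfying {\rm (H)}. Suppose that $c_{i-1}<c_i<c_{i+1}$ for some $1\leq i\leq N$. Then there is a front $W_i$, connecting $p_i$ to $p_{i-1}$ with speed $c_i$, such that for all small $\sigma>0$,
\begin{equation}\label{sector}
\sup_{|x-c_it|\leq\sigma t}|u(t,x)-W_i(t,x)|\to0\quad\hbox{as }t\to\infty.
\end{equation}
More precisely:
\begin{itemize}
\item[(i)] If $c_iT/L=m/n$ in lowest terms, then $W_i(t+nT,x+mL)\equiv W_i(t,x)$.
\item[(ii)] If $c_iT/L$ is irrational, then $W_i\in\cS$ and the convergence in \eqref{sector} is exponential.
\end{itemize}
If $c_1<\dots<c_N$, then
\begin{equation}\label{global}
\lim_{t\to\infty}\ \sup_{x\in\R}\Big|u(t,x)-\Big(\sum_{i=1}^NW_i(t,x)-\sum_{i=1}^{N}p_i(t,x)\Big)\Big|=0.
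\end{equation}
\end{theorem}

In the bistable case $N=1$, the condition on the speeds is void, so every front-like solution converges to a single front. For $f=f(t,u)$, the counterpart of \eqref{global} is \cite[Theorem 1.19 (ii)]{DM}, which also assumes distinct speeds. For $f=f(x,u)$ and $c_i=0$, the theorem applies with every $T>0$. The limit $W_i$ is then a stationary front, which covers the pinned case. In (i) we do not claim that $W_i$ is steepest: terraces with zero speed are already non-unique for spatially periodic equations \cite{GM}.

The speeds have to be distinct for \eqref{global} to hold for all data. Indeed, the limits of translates of a solution with Heaviside type data are steepest (Section \ref{sec-terrace}) and so cannot cross a platform. Its fronts must therefore move apart, whereas fixed fronts of equal speed do not. For coinciding speeds we obtain only the spreading estimates of Lemma \ref{plateau}. Degenerate platforms are not treated.

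\subsection{Convergence of localized solutions}
In the frame $y=x-ct$, a resonant speed makes \eqref{eq} time-periodic. We deduce Theorem \ref{main} (i) from a general result on the equation
\begin{equation}\label{frame}
u_t=u_{yy}+cu_y+F(t,y,u)+r(t,y),\qquad y\in\R .
\end{equation}
Here $F$ is $\tau$-periodic in $t$, and $F,F_u$ are bounded and uniformly H\"older continuous as long as $u$ stays bounded. Nothing else is assumed about the dependence on $y$. Call a bounded $\tau$-periodic solution $q$ of \eqref{frame} with $r=0$ {\bf stable} if there are $\mu>0$ and a $\tau$-periodic function $\varphi\geq1$, bounded together with $\varphi_t,\varphi_y,\varphi_{yy}$, such that
\[
\varphi_t-\varphi_{yy}-c\varphi_y-F_u(t,y,q)\varphi\geq\mu\varphi .
\]

\begin{theorem}\label{localized}
Let $q^\pm$ be stable, not necessarily distinct or ordered, and let $r$ be continuous with $|r|\leq Ce^{-\gamma t}$ for some $\gamma>0$. Let $u$ be a bounded solution of \eqref{frame} for $t>0$ such that
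\begin{equation}\label{loc}
\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \sup_{\mp y\geq R}|u(t,y)-q^\pm(t,y)|=0 .
\end{equation}
Then $u$ converges, uniformly in $y$, to a $\tau$-periodic solution of \eqref{frame} with $r=0$.
\end{theorem}

On a bounded interval with separated boundary conditions and $r=0$, this is the theorem of Brunovsk\'y, Pol\'a\v{c}ik and Sandstede \cite{BPS}; see also \cite{CM}. On the line, Feireisl and Pol\'a\v{c}ik \cite{FP} treated $F=F(t,u)$ with $c=0$ and $q^\pm=0$.

On an interval, the zero number of $v=u(\cdot+\tau)-u$ drops whenever a zero reaches the boundary. This makes a boundary value of $u$ monotone from one period to the next. On the line, $v$ may have infinitely many zeros, and zeros may escape to infinity or arrive from there. We show that zeros cannot arrive unless $v$ decays quickly for a long time. We then rule out such episodes by a Sturm property of periodic operators. After that, any sufficiently distant point plays the role of the boundary.

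\subsection{Resonance is generic}
Let $\mathcal B$ be the set of $f\in C^2(\R^2\times[0,1])$, with periods $T$ and $L$, that are bistable in the following sense: $f(\cdot,\cdot,0)>0>f(\cdot,\cdot,1)$, exactly two periodic solutions are linearly stable, and all the others are linearly unstable. The stable ones, $q^-<q^+$, take over the roles of $0$ and $p$. The terrace has one step, whose speed we denote by $c(f)$. As usual, a {\bf continuous pulsating wave} is a family of fronts $\Psi(t,x,x-ct-s)$, $s\in\R$, where $\Psi$ is continuous, periodic in its first two variables, and tends uniformly to $q^\pm$ as the third tends to $\mp\infty$.

\begin{theorem}\label{generic}
The set $\mathcal B$ is open in the $C^2$ topology and $c(f)$ is continuous on it. On an open dense subset of $\mathcal B$, the speed $c(f)$ is locally constant and resonant, and no continuous pulsating wave connects $q^-$ to $q^+$.
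\end{theorem}

In particular, pulsating waves are destroyed by arbitrarily small perturbations of a homogeneous bistable nonlinearity, even if its speed is non-zero. A similar locking of speeds is known for coupled map lattices \cite{CAV}. Circle flows have been used to describe fronts of spatially periodic equations in \cite{DLX}.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{sec-pre} collects facts on zero numbers, linear equations and circle maps. Theorem \ref{terrace} and Proposition \ref{suff} are proved in Section \ref{sec-terrace}. Section \ref{sec-loc} contains the proof of Theorem \ref{localized} and does not depend on Section \ref{sec-terrace}. Theorems \ref{main} and \ref{generic} are proved in Sections \ref{sec-main} and \ref{sec-gen}.

\section{Preliminaries}\label{sec-pre}

We write $z(t)$ for $z(t,\cdot)$ and $\|\cdot\|$ for the supremum norm in space. The letter $C$ denotes positive constants that may change from line to line. Our linear operators have the form
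\[
\cL z=z_t-z_{yy}-cz_y-a(t,y)z,\qquad |a|\leq K .
\]
The operator {\it associated with} two functions $u_1,u_2$ is the one with potential $a=\int_0^1F_u(t,y,u_1+s(u_2-u_1))\,ds$.

\subsection{Zero-number properties}
Let $\cZ(z)$ be the number of sign changes of a function $z$ on $\R$. For the next lemma see \cite{A}, \cite[Section 2]{DGM} and \cite[Section 2.1]{DM}.

\begin{lemma}\label{zero}
Let $z$ be a bounded solution of $\cL z=0$.
\begin{itemize}
\item[(i)] $\cZ(z(t))$ is nonincreasing. If $z(s)$ is nonnegative to the left of some point and nonpositive to its right, then for $t>s$ there are no $y<y'$ with $z(t,y)<0<z(t,y')$.
\item[(ii)] Suppose that $z(t)\not\equiv0$ for all $t$ in an open interval. On this interval, the zeros of each $z(t)$ are isolated, and the points where $z=z_y=0$ form a discrete set. There are no such points if $\cZ(z(t))$ is finite and constant.
\end{itemize}
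\end{lemma}

\subsection{Damped operators}
Let $q^\pm$ be stable, with corresponding functions $\varphi^\pm$. As in \cite{FM,DM}, set $A=\zeta\varphi^++(1-\zeta)\varphi^-$, where $\zeta(y)\in[0,1]$ is smooth, equals $1$ for $y\leq-1$, and vanishes for $y\geq1$. Then $1\leq A\leq C$ and $\cL A\geq-C$. There are $\beta,\delta_0>0$ with the following property. If $R\geq1$ and $u_1,u_2$ are within $\delta_0$ of $q^\pm$ for $\mp y\geq R$, then the associated operator satisfies
\begin{equation}\label{damped}
\cL A\geq2\beta A\quad\hbox{for }|y|\geq R .
\end{equation}
An operator satisfying \eqref{damped} is said to be {\bf damped} outside $[-R,R]$. We may decrease $\beta$, and we always take $\beta<\gamma$.

\begin{lemma}\label{tail}
Let $\cL$ be damped outside $[-R,R]$, and let $z$ be a bounded solution of $\cL z=r$ for $t\geq s$. There are $\lambda,C>0$, independent of $z,r,s$, such that for $\pm y\geq R$,
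\[
|z(t,y)|\leq Ce^{-\beta(t-s)}\|z(s)\|+C\sup_{s\leq t'\leq t}e^{-\beta(t-t')}\Big(e^{-\lambda|y|}|z(t',\pm R)|+\|r(t')\|\Big).
\]
\end{lemma}

\begin{proof}
For $|y|\geq R$ we have $\cL(e^{-\beta t}A)\geq\beta e^{-\beta t}$, and $\cL(e^{-\beta t-\lambda|y|}A)\geq0$ if $\lambda$ is small. Compare $\pm z$ with a combination of these two functions.
\end{proof}

\subsection{Circle homeomorphisms}
Let $g$ be an increasing homeomorphism of $\R$ with $g(\theta+1)=g(\theta)+1$, and let $\rho$ be its rotation number. We use the following classical facts \cite[Chapter 11]{KH}. For all $\theta$ and $j\in\Z$,
\begin{equation}\label{rot}
|g^j(\theta)-\theta-j\rho|<1 .
\end{equation}
If $\rho<m/n$, then $g^n<{\rm id}+m$; if $\rho>m/n$, then $g^n>{\rm id}+m$; if $\rho=m/n$, then $g^n(\theta)=\theta+m$ for some $\theta$.

If $\rho$ is irrational, then $g+\sigma$ has a larger rotation number than $g$ for every $\sigma>0$. In that case there is also a continuous nondecreasing $h$ with $h(\theta+1)=h(\theta)+1$ and $h\circ g=h+\rho$. For every interval $I$ with $|h(I)|\leq\eps$ we then have
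\begin{equation}\label{mean}
\sum_{j=0}^{n-1}|g^j(I)|\leq2\eps n+C_\eps .
\end{equation}
Indeed, the sum equals $\int_0^1\#\{(j,l):\theta+l\in g^j(I)\}\,d\theta$, with $0\leq j<n$ and $l\in\Z$. Each such pair satisfies $h(\theta)+l\in h(I)+j\rho$, and the multiples of $\rho$ are equidistributed modulo $1$, uniformly over arcs.

\section{The minimal terrace and solutions with Heaviside type data}\label{sec-terrace}

Put $\mathsf Sw(t,x)=w(t,x-L)$ and $\mathsf Pw(t,x)=w(t+T,x)$. These maps commute and preserve the compact set $\cS$. Let $\hat u(t,x;a)$ be the solution with initial value $p(0,x)$ for $x<a$ and $0$ for $x\geq a$.

\begin{proof}[Proof of Theorem \ref{terrace}]
{\bf Step 1:} the structure of $\cS$.

The difference of two steepest solutions never changes sign in $x$. If it vanishes at some point, the strong maximum principle makes it vanish identically at all earlier times, and hence at all times. Thus distinct elements of $\cS$ are strictly ordered.

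By Lemma \ref{zero} (i), every limit of a sequence $\hat u(t+n_jT,x+k_jL;a_j)$ with $n_j\to\infty$ is steepest. Given $\alpha\in(0,p(0,0))$ and $n\geq1$, there is $a$ with $\hat u(nT,0;a)=\alpha$, by continuity in $a$. Hence $w\mapsto w(0,0)$ maps $\cS$ onto $[0,p(0,0)]$, and it is a homeomorphism. It also follows that each $w\in\cS\setminus\{0,p\}$ is a limit of the above kind. Since $\mathsf S\hat u(\cdot\,;a)=\hat u(\cdot\,;a+L)\geq\hat u(\cdot\,;a)$, we obtain $\mathsf Sw\geq w$ on $\cS$.

{\bf Step 2:} every fixed point of $\mathsf S$ in $\cS$ is a platform.

Let $w\in\cS\setminus\{0,p\}$, and let $k_n$ be the largest integer $k$ with $\hat u(nT,kL;0)\geq w(0,0)$. The bounds $\hat u\leq Ce^{Ct-x}$ and $p-\hat u\leq Ce^{Ct+x}$ give $|k_n|\leq Cn$. Any limit $w'$ of $\hat u(t+nT,x+k_nL;0)$ is steepest and satisfies $w'(0,L)\leq w(0,0)\leq w'(0,0)$. Therefore
\begin{equation}\label{between}
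w\leq w'\leq\mathsf Sw .
\end{equation}
Suppose that $\mathsf Sw=w$. Then $\hat u((n+1)T,(k_n+k)L;0)\to w(T,0)$ for every $k\in\Z$. If $\mathsf Pw>w$, this forces $k_{n+1}-k_n\to+\infty$; if $\mathsf Pw<w$, it forces $k_{n+1}-k_n\to-\infty$. Both contradict $|k_n|\leq Cn$, so $\mathsf Pw=w$.

{\bf Step 3:} fronts and speeds.

On a step between $q^-$ and $q^+$ we now have $\mathsf Sw>w$, and $\mathsf S^kw\to q^\pm$ as $k\to\pm\infty$. So the step can be parametrized by $\R$ in such a way that $\mathsf S$ acts as $\theta\mapsto\theta+1$. Then $\mathsf P$ acts as a lift $g$, which gives \eqref{equiv}. Let $\rho$ be the rotation number of $g$, and put $c=\rho L/T$. From
\[
U_\theta(t+jT,x+kL)=U_{g^j(\theta)-k}(t,x)
\]
and \eqref{rot}, we see that $U_\theta-q^\pm\to0$ as $x-ct-\theta L\to\mp\infty$, uniformly in $t$ and $\theta$. This proves (i).

If $w$ belongs to the step, the same identity and \eqref{between} show that $|k_{n+j}-k_n-j\rho|\leq3$ for each fixed $j$ and all large $n$. Hence $k_n/n\to\rho$. Since $k_n$ is nonincreasing in $w$, (ii) follows.
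\end{proof}

The uniformity in Step 3 also shows that $\theta\mapsto U_\theta$ is uniformly continuous with values in $L^\infty([0,T]\times\R)$.

\begin{proof}[Proof of Proposition \ref{suff}]
If platforms $q_j\neq q$ converge to $q$, then $|q_j-q|$, suitably normalized, converges along a subsequence to a positive periodic solution of the linearized equation. Thus $\mu(q)=0$. Under either hypothesis, the compact set of platforms is therefore finite.

It remains to exclude a linearly unstable platform $q$ with $0<q<p$. Let $U$ and $U'$ be fronts in the steps just above and just below $q$. Choose $0<\eps<|\mu(q)|$, and $\delta>0$ such that $f_u(t,x,u)\geq f_u(t,x,q)-\eps$ for $|u-q|\leq\delta$. Shift $U$ far to the left and $U'$ far to the right. Since $U$ is not faster than $U'$, we then have $H:=\min\{U-q,\,q-U'\}\leq\delta$ for all $t\geq0$. Hence $H$ is a positive supersolution of
\[
z_t=z_{xx}+(f_u(t,x,q)-\eps)z .
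\]
Let $z$ solve this equation with a compactly supported initial value $0\leq z(0)\leq H(0)$, $z(0)\not\equiv0$. Then $z\leq\delta$, and the Gaussian upper bound gives $\sum_kz(t,x+kL)\leq C(1+t)$. But this sum is a positive solution that is periodic in $x$, so it grows like $e^{(|\mu(q)|-\eps)t}$. This is a contradiction.
\end{proof}

\section{Convergence of localized solutions: Proof of Theorem \ref{localized}}\label{sec-loc}

By rescaling $t$ and $y$ we may assume that $\tau=1$.

\subsection{Sign changes of small amplitude}
For a bounded continuous function $z$ on $\R$ and $k\geq0$, let $\cO_k(z)$ be the supremum of $\min_l|z(y_l)|$ over all $y_0<\dots<y_{k+1}$ at which $z$ takes alternating signs. If there are no such points, put $\cO_k(z)=0$. Thus $\cO_k(z)=0$ exactly when $\cZ(z)\leq k$, and
\[
|\cO_k(z)-\cO_k(z')|\leq\|z-z'\| .
\]
The next lemma says that surplus sign changes of small amplitude fade at least at the damping rate.

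\begin{lemma}\label{inflow}
Let $\cL$ be damped outside $[-R,R]$, and let $z$ be a bounded continuous solution of $\cL z=0$ on $[0,J]\times\R$, with $J\geq1$. Then $\cO_k(z(t))\leq e^{Kt}\cO_k(z(0))$. If, in addition, $|z|\leq1$ and $\max_{|y|\leq R'}|z(t,y)|\geq\delta>0$ for all $t\in[0,J]$, then
\[
\cO_k(z(0))\geq\min\big\{\eps_0,\ C_0^{-1}e^{\beta J}\cO_k(z(J))\big\}.
\]
Here $C_0$ depends only on $K,\beta$ and $\sup A$, while $\eps_0>0$ depends only on these and on $c,R,R',\delta,J$.
\end{lemma}

\begin{proof}
Let $z(J)$ alternate in sign at $y_0<\dots<y_{k+1}$. Let $\Omega_l$ be the component of $\{z\neq0\}$ in $[0,J]\times\R$ that contains $(J,y_l)$. By the maximum principle, $\Omega_l$ reaches $t=0$, and $|z|\leq e^{Kt}m_l$ in $\Omega_l$, where $m_l$ is the supremum of $|z|$ on $\Omega_l\cap\{t=0\}$. Join $(J,y_l)$ within $\Omega_l$ to a point of $\{t=0\}$ where $|z|$ is almost $m_l$. Consecutive paths are disjoint, so their endpoints keep their order. Hence
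\[
\cO_k(z(0))\geq\min_lm_l .
\]
This gives the first assertion for $t=J$, and the same argument works for any $t$.

If $\Omega_l$ avoids $[1,J]\times[-R,R]$, comparison with a multiple of $e^{-\beta t}A$ gives $|z(J,y_l)|\leq C_0e^{-\beta J}m_l$. It remains to show that $m_l\geq\eps_0$ whenever $\Omega_l$ meets $[1,J]\times[-R,R]$.

Suppose not. Then there are operators $\cL_n$, solutions $z_n$ and components $\Omega^n$ meeting this rectangle such that $\sup_{\Omega^n}|z_n|\to0$. We may assume that $z_n>0$ in $\Omega^n$, and we continue $z_n$ a little beyond $t=J$. Along a subsequence, $z_n$ and $\partial_yz_n$ converge locally uniformly for $t>0$. The limit $z$ solves an equation of the same form, and $z(t)\not\equiv0$ for $0<t\leq J$.

Take a path in $\Omega^n$ from the rectangle to $t=0$, and stop it when it first reaches distance $1/2$ from its starting point. A Hausdorff limit $\Gamma$ of these paths is a nontrivial continuum on which $z=0$. Also $z_y=0$ on $\Gamma$. Otherwise we could leave the path in the $y$-direction in which $z_n$ increases, stay in $\Omega^n$, and reach values of $z_n$ bounded away from zero. So $\Gamma$ consists of multiple zeros, contrary to Lemma \ref{zero} (ii).
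\end{proof}

\subsection{A Sturm property near a periodic operator}
The following lemma uses compound operators, in the tradition of Gantmacher and Krein \cite{GK} and of Karlin and McGregor \cite{KM}. We write $C_0(\R^k)$ for the continuous functions vanishing at infinity.

\begin{lemma}\label{sturm}
Let $\cL_0$ be a damped operator with a $1$-periodic potential $a_0$. There are an integer $d\geq0$ and $\eta_0>0$ such that the following holds for solutions of $\cL z=0$ with values in $C_0(\R)$ and $z(0)\not\equiv0$.
\begin{itemize}
\item[(i)] If $\|a(t)-a_0(t)\|\to0$ as $t\to\infty$ and $\cZ(z(0))\leq d-1$, then $e^{\eta n}\|z(n)\|\to\infty$ for every $\eta>0$.
\item[(ii)] If $|a-a_0|\leq\eta_0$ and $\|z(t)\|\leq Ce^{\eta_0|t|}$ for $t\leq0$, then $\cZ(z(0))\leq d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1:} the period map and its exterior powers.

Let $\Pi$ be the period map of $\cL_0$ on $C_0(\R)$. Subtracting from $a_0$ a large multiple of a cut-off function of $y$ makes \eqref{damped} hold everywhere, and changes $\Pi$ by a compact operator. So the essential spectral radius of $\Pi$ is less than $1$. Let $E$ be the real spectral subspace for the spectrum of modulus at least $1$. Let $d=\dim E<\infty$, let $e_1,\dots,e_d$ be a basis of $E$, and put $\Delta=\det\Pi|_E$.

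Write $(z_1\wedge\dots\wedge z_k)(y_1,\dots,y_k)=\det[z_i(y_j)]$. Let $\wedge^k\Pi$ be the restriction of $\Pi^{\otimes k}$ to antisymmetric functions in $C_0(\R^k)$. Split each factor along $E$ and its spectral complement. All eigenvalues on $E$ have modulus at least $1$, and the rest of the spectrum has modulus less than $1$. Hence there is $b<1$ such that, for every $\eps>0$,
\begin{equation}\label{wedge}
\|{\wedge^{d-1}}\Pi^n\|\leq C_\eps|\Delta|^ne^{\eps n},\qquad
\|{\wedge^{d+1}}\Pi^n\|\leq C|\Delta|^nb^n .
\end{equation}
Moreover, $\Delta^{-n}{\wedge^d}\Pi^n$ converges to a projection $H\mapsto\ell(H)e$, where $e=e_1\wedge\dots\wedge e_d$. (If $d=0$, take $\Delta=e=1$.)

Let $G(t,s)$ be the solution operator of $\cL$. In the chamber $\{y_1<\dots<y_k\}$, the operator $\wedge^kG(t,s)$ solves the Dirichlet problem for a parabolic equation with potential $\sum_ia(t,y_i)$. By the maximum principle, it maps nonzero nonnegative functions on the chamber to strictly positive ones. Also, if $|a-a_0|\leq\eps$ on an interval $[s,s+n]$ with integer endpoints, then, as positive operators,
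\begin{equation}\label{compare}
e^{-k\eps n}{\wedge^k}\Pi^n\leq{\wedge^k}G(s+n,s)\leq e^{k\eps n}{\wedge^k}\Pi^n .
\end{equation}
The projection above is the limit of the positive operators $\Delta^{-2n}{\wedge^d}\Pi^{2n}$. So, after a change of sign, $e\geq0$ and $\ell$ is a positive measure. Strict positivity then gives $\Delta>0$ and $e>0$ in the chamber, and $\ell(H)>0$ whenever $H>0$.

{\bf Step 2:} proof of (i).

Cut $\R$ into $d$ consecutive intervals, on each of which $z(0)$ has one sign and is not identically zero. Write $z(0)=z_1+\dots+z_d$ accordingly. Then
\[
H:=z(0)\wedge z_2\wedge\dots\wedge z_d=z_1\wedge\dots\wedge z_d
\]
is nonzero and has one sign in the chamber. By Step 1, for every $\eps>0$,
\[
\|{\wedge^d}G(n,0)H\|\geq C_\eps^{-1}\Delta^ne^{-d\eps n}.
\]
Expanding the determinant along its first row and using \eqref{wedge} and \eqref{compare}, we bound the same quantity from above by $C_\eps\|z(n)\|\Delta^ne^{d\eps n}$. Thus $\|z(n)\|\geq C_\eps^{-1}e^{-2d\eps n}$, which proves (i).

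{\bf Step 3:} proof of (ii).

Suppose that $z(0)$ takes nonzero values of alternating signs at $y_0<\dots<y_d$. Put $e_i^n=G(0,-n)e_i$. By \eqref{compare}, $e_1^n\wedge\dots\wedge e_d^n\geq e^{-d\eta_0n}\Delta^ne>0$. When we expand
\[
\big(z(0)\wedge e_1^n\wedge\dots\wedge e_d^n\big)(y_0,\dots,y_d)
\]
along its first row, all terms have the same sign. Its modulus is therefore at least $C^{-1}e^{-d\eta_0n}\Delta^n$. On the other hand, it is a value of ${\wedge^{d+1}}G(0,-n)\big(z(-n)\wedge e\big)$, so its modulus is at most $Ce^{(d+2)\eta_0n}\Delta^nb^n$. This is impossible for large $n$ if $(2d+2)\eta_0<-\log b$.
\end{proof}

\subsection{Slow times and their profiles}
Let $u$ be as in Theorem \ref{localized}, and let $\omega$ be the set of limits of $u(i+\cdot,\cdot)$ along sequences of integers $i\to\infty$. By \eqref{loc} and parabolic estimates, these limits are uniform in $y$, and $\omega$ is compact and invariant under integer time shifts. We have to show that $\omega$ has only one element.

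Set
\[
v(t)=u(t+1)-u(t),\qquad \nu_i=\|v(i)\|+e^{-\gamma i},\qquad\eta=\beta/2 .
\]
Then $\cL v=O(e^{-\gamma t})$, where $\cL$ is associated with $u$ and $u(\cdot+1)$. By \eqref{loc}, $\cL$ is damped outside some $[-R,R]$ for large $t$, and we consider only such times. We have $\nu_{i+1}\leq C\nu_i$, and $\|v(t)\|\leq C\nu_i$ on $[i,i+1]$.

Call an integer $i\geq s$ {\bf $(M,s)$-slow} if
\[
\nu_l\leq Me^{\eta(i-l)}\nu_i\quad\hbox{for all integers }s\leq l\leq i .
\]
For such $i$, the definition and Lemma \ref{tail} give, whenever $|t|\leq J\leq i-s$,
\begin{equation}\label{tight}
e^{-\gamma i}\leq Me^{-\eta(i-s)}\nu_i,\qquad
|v(i+t,y)|\leq C_{M,J}\big(e^{-\lambda|y|}+e^{-\eta(i-s)}\big)\nu_i .
\end{equation}
Now let $i_j$ be $(M,s_j)$-slow, with $i_j-s_j\to\infty$. By \eqref{tight}, along a subsequence,
\[
u(i_j+\cdot)\to w\in\omega,\qquad v(i_j+\cdot)/\nu_{i_j}\to z,
\]
uniformly on $[-J,J]\times\R$ for every $J$. The limit $z$ takes values in $C_0(\R)$ and solves $\cL z=0$ for the operator associated with $w$ and $w(\cdot+1)$. Moreover $\|z(0)\|=1$, and $w(\cdot+1)-w$ is a nonnegative multiple of $z$. When $M=1$ we call $z$ a {\bf record profile}. By a diagonal argument, the set of record profiles is compact.

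\begin{lemma}\label{iterate}
For each $M$ there are $\eps_1,i_*,C>0$ with the following property. Suppose that all integers between $i_0$ and $i_1\leq\infty$ are $(M,s)$-slow, and that $i_0-s\geq i_*$. Put $o_i=\cO_k(v(i))/\nu_i$. If $o_{i_0}\leq\eps_1$, then
\[
o_i\leq C\big(o_{i_0}+e^{-\eta(i_0-s)}\big)\quad\hbox{for }i_0\leq i\leq i_1 .
\]
If also $i_1=\infty$, then $o_i\to0$.
\end{lemma}

\begin{proof}
Fix an integer $J$ with $C_0Me^{-\eta J}\leq1/2$, where $C_0$ comes from Lemma \ref{inflow}. On a window $[i,i+J]\subset[i_0,i_1]$, let $z$ solve $\cL z=0$ with $z(i)=v(i)$. By \eqref{tight}, $|z-v|\leq Ce^{-\eta(i-s)}\nu_i$ there.

The numbers $\nu_i,\dots,\nu_{i+J}$ are comparable, by slowness. For $t\in[l-1,l]$ we have $\nu_l\leq e^K\|v(t)\|+Ce^{-\gamma l}$. Together with \eqref{tight}, this shows that if $i_*$ is large, then $z/(C\nu_i)$ satisfies the additional hypotheses of Lemma \ref{inflow}, with $R'$ and $\delta$ depending only on $M$. Since $\nu_i\leq Me^{\eta J}\nu_{i+J}$, that lemma gives
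\[
o_{i+J}\leq\tfrac12o_i+Ce^{-\eta(i-s)}
\]
as long as $o_i$ is below a threshold depending only on $M$. The first assertion of Lemma \ref{inflow} gives $o_{i+1}\leq Co_i+Ce^{-\eta(i-s)}$ in all cases. Iterating these two inequalities proves the lemma.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{localized}}
Assume for contradiction that $\omega$ has more than one element. For a $1$-periodic $W\in\omega$, let $d(W)$ be the integer given by Lemma \ref{sturm} for the linearization at $W$.

{\bf Step 1:} for each $1$-periodic $W\in\omega$ there is a record profile with $\cZ(z(0))\leq d(W)-1$.

Take integers $s_j\to\infty$ with $u(s_j)\to W(0)$, so that $\nu_{s_j}\to0$. Since $u$ does not converge to $W$, for small $\eps>0$ there is a first integer $l_j>s_j$ with $\|u(l_j)-W(0)\|>\eps$. For large $j$ we have $\|u-W\|\leq C\eps$ on $[s_j,l_j+1]$ and
\[
\sum_{s_j\leq i<l_j}\nu_i\geq\eps/2 .
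\]
Put $\eta'=\min\{\eta,\eta_0\}$, and let $i_j$ maximize $e^{\eta'i}\nu_i$ over $s_j\leq i<l_j$. Then $i_j$ is $(1,s_j)$-slow. Also $i_j-s_j\to\infty$, since otherwise the sum above would tend to $0$ along a subsequence. The resulting record profile satisfies $\|z(t)\|\leq Ce^{\eta_0|t|}$ for $t\leq0$. If $\eps$ is small, Lemma \ref{sturm} (ii) applies and gives the claim.

{\bf Step 2:} some record profile has $\cZ(z(0))<\infty$.

By Step 1 we may assume that $\omega$ has no $1$-periodic element. Then $\liminf\nu_i>0$, so there are $M$ and $s$ such that every $i\geq s$ is $(M,s)$-slow. Take $i_0$ large. By \eqref{tight}, $|v(i_0)|\leq\eps_1\nu_{i_0}$ outside a compact set, so $o_{i_0}\leq\eps_1$ for some $k$. Lemma \ref{iterate} gives $o_i\to0$. Record profiles exist because $e^{\eta i}\nu_i\to\infty$, and they satisfy $\cZ(z(0))\leq k$.

From now on, $k$ denotes the least value of $\cZ(z(0))$ among record profiles. By Step 1,
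\begin{equation}\label{index}
d(W)\geq k+1\quad\hbox{for every $1$-periodic }W\in\omega .
\end{equation}

{\bf Step 3:} there is $J_0$ such that each record profile with $\cZ(z(0))\leq k$ satisfies $\|z(i)\|>2e^{-\eta i}$ for some $1\leq i\leq J_0$.

If not, compactness yields a record profile with $\cZ(z(0))\leq k$ and $\|z(i)\|\leq2e^{-\eta i}$ for all $i\geq1$. The corresponding $w$ has summable increments, so it converges to a $1$-periodic $W\in\omega$. Hence the potential in the equation for $z$ converges to $F_u(t,y,W)$. In view of \eqref{index}, this contradicts Lemma \ref{sturm} (i).

{\bf Step 4:} all large times are slow, and $o_i\to0$.

Let $(s_j,i_j)$ generate a record profile with $\cZ(z(0))=k$, so that $o_{i_j}\to0$. For each $j$, call the $(1,s_j)$-slow integers {\it records}. Let $i_j'\leq\infty$ be the supremum of the records that can be reached from $i_j$ through records by jumps of length at most $J_0$. Since $\nu_{i+1}\leq C\nu_i$, every integer in $[i_j,i_j']$ is $(M,s_j)$-slow, with $M$ depending only on $J_0$.

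Suppose that $i_j'<\infty$ for infinitely many $j$. Lemma \ref{iterate} gives $o_{i_j'}\to0$, so $(s_j,i_j')$ generates a record profile with $\cZ(z(0))\leq k$. By Step 3 there is a record in $(i_j',i_j'+J_0]$ for some large $j$, contrary to the definition of $i_j'$. Hence $i_j'=\infty$ for large $j$. Fix such a $j$. Then the records have bounded gaps, all $i\geq i_j$ are $(M,s_j)$-slow, and $o_i\to0$ by Lemma \ref{iterate}.

{\bf Step 5:} conclusion.

Let $\mathcal K$ be the compact set of all limits of $v(i+\cdot)/\nu_i$ as $i\to\infty$, and let $z\in\mathcal K$. Since $o_i\to0$, we have $\cZ(z(t))\leq k$ for all $t$. Since the records have bounded gaps, $z(l+\cdot)$ is a positive multiple of a record profile for arbitrarily large $l$. By the minimality of $k$, it follows that $\cZ(z(t))\equiv k$. By Lemma \ref{zero} (ii), each $z(t)$ has exactly $k$ zeros, all simple.

These zeros stay in a bounded set for $z\in\mathcal K$ and $t\in[0,1]$. Indeed, suppose that $z_n(t_n)$ has a zero tending to infinity. A limit of $z_n(t_n)$ still has $k$ simple zeros, so $z_n(t_n)$ would have at least $k+1$ zeros for some large $n$.

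Choose $y_*\geq R$ to the right of this bounded set. Then $v(t,y_*)\neq0$ for all large $t$. So, for each $t$, the sequence $u(t+i,y_*)$ is eventually monotone, and therefore convergent; this is the mechanism of \cite{BPS}. Any two elements of $\omega$ thus agree on the line $y=y_*$. By Lemma \ref{tail}, with $R=y_*$ and $s\to-\infty$, they agree for $y\geq y_*$. By Lemma \ref{zero} (ii) they agree everywhere. This contradiction completes the proof. \qed

\section{Convergence to a terrace: Proof of Theorem \ref{main}}\label{sec-main}

\subsection{Barriers and platforms}
For linearly stable periodic solutions $q^-<q^+$, the function $A$ is built from $\varphi^\pm=\varphi_{q^\pm}$. Each statement about upper bounds below has a counterpart for lower bounds, with the same proof.

\begin{lemma}\label{barrier}
Let $V$ solve \eqref{eq} on $[0,nT]\times\R$, with $q^-\leq V\leq q^+$ and $V-q^\pm\to0$ as $x\to\mp\infty$, uniformly in $t$. Suppose that
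\begin{equation}\label{strict}
V(nT,x+mL)<V(0,x)\quad\hbox{for all }x\in\R .
\end{equation}
Let $V^\delta$ be the solution with initial value $V(0)+\delta A(0)$. For every small $\delta>0$ there is $\kappa>0$ such that $V^\delta(nT,x+mL)\leq V^\delta(0,x)-\kappa$ on $\R$.
\end{lemma}

\begin{proof}
As $\delta\to0$, the quotient $(V^\delta-V)/\delta$ converges uniformly to the solution $z$ of the equation linearized at $V$ with $z(0)=A(0)$. As $x\to\mp\infty$, we have $z-e^{-\mu(q^\pm)t}\varphi_{q^\pm}\to0$. So there are $b<1$ and $R$ such that, for small $\delta$ and $|x|\geq R$,
\[
V^\delta(nT,x+mL)\leq V(0,x)+b\delta A(0,x).
\]
For $|x|\leq R$, use \eqref{strict} and compactness.
\end{proof}

In this situation, define the {\bf barrier} $B$ by
\[
B(t+jnT,x+jmL)=V^\delta(t,x),\qquad0\leq t<nT,\ j\in\N .
\]
Its jumps in time are upward, so $B$ and its lattice translates are supersolutions. It moves with speed $mL/(nT)$, and $\delta/C\leq V^\delta-V\leq C\delta$. Because of the margin $\kappa$, a solution that starts below $B$ stays below $B+\delta$ even if a sufficiently small term is added to the equation.

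For the rest of this section, Assumption \ref{stable} holds and $u_0$ satisfies (H).

\begin{lemma}\label{plateau}
Let $0\leq i\leq N$, $c'>c_i$ and $c''<c_{i+1}$. Then
\[
\limsup_{t\to\infty}\sup_{x\geq c't}(u-p_i)\leq0,\qquad
\liminf_{t\to\infty}\inf_{x\leq c''t}(u-p_i)\geq0 .
\]
If $c'<c''$, then $u-p_i\to0$ exponentially in time, uniformly for $c't\leq x\leq c''t$. Also $-o(1)\leq u\leq p+o(1)$ uniformly on $\R$.
\end{lemma}

\begin{proof}
The last assertion follows from (H) by comparison, and it gives the first one for $i=0$. Hypothesis (H) also implies that $\limsup_{x\to\infty}u(t,x)$ is arbitrarily small from above when $t$ is large.

Suppose that the first assertion holds for $i-1$, and choose $c_i<\tilde c<mL/(nT)<c'$. Any front of the $i$-th step satisfies \eqref{strict}, because $m/n$ exceeds the rotation number. Let $B$ be the corresponding barrier. If $t_0\in T\N$ is large, then $u\leq p_{i-1}+\delta/(2C)$ for $t\geq t_0$ and $x\geq\tilde ct$, and $u(t_0)\leq\delta/C$ near $+\infty$. Start $B$ at time $t_0$, shifted far to the right. It then lies above $u$ on the parabolic boundary of $\{t\geq t_0,\ x\geq\tilde ct\}$, and hence in this region. So $u\leq p_i+2C\delta$ for $x\geq c't$ and large $t$. As $\delta$ is arbitrary, the induction is complete. The second assertion is symmetric.

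Finally, take $c_i<\underline c<c'<c''<\overline c<c_{i+1}$. In the sector $\underline ct\leq x\leq\overline ct$ we know that $u-p_i\to0$. For small $\lambda>0$, a large multiple of
\[
\big(e^{-\lambda t}+e^{\lambda(x-\overline ct)}+e^{-\lambda(x-\underline ct)}\big)\varphi_{p_i}
\]
dominates $|u-p_i|$ there for large $t$, by comparison. This gives the exponential rate.
\end{proof}

By Lemma \ref{plateau}, \eqref{global} follows from \eqref{sector}. So we fix $i$ with $c_{i-1}<c_i<c_{i+1}$, and write $c=c_i$, $\rho=cT/L$, $q^+=p_{i-1}$ and $q^-=p_i$. Let $(U_\theta)$ and $g$ belong to this step.

Following \cite{RTV,P,DM}, we cut off the other fronts. For small $\sigma>0$, we keep $u$ in $|x-ct|\leq\sigma t$, replace it by $q^\pm$ for $\mp(x-ct)\geq\sigma t+1$, and interpolate with a fixed smooth cut-off function. We still call the result $u$. By Lemma \ref{plateau} and parabolic estimates, for some $\gamma>0$,
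\begin{equation}\label{cut}
u_t=u_{xx}+f(t,x,u)+r,\qquad\|r(t)\|\leq Ce^{-\gamma t},\qquad q^--o(1)\leq u\leq q^++o(1).
\end{equation}
It suffices to prove that this new function converges uniformly on $\R$ to a front with the stated properties.

\subsection{Localization, and the resonant case}
When no front of the step satisfies \eqref{strict} at the speed $c$, we need a different supersolution. Given a front $U=U_\theta$, we put $y=x-ct-\theta L$.

\begin{lemma}\label{absorb}
Suppose that either
\begin{itemize}
\item[(a)] $\rho$ is irrational, $\theta\in\R$ and $t_0\in T\N$; or
\item[(b)] $\rho=m/n$, $g^n\geq{\rm id}+m$, $g^n(\theta)=\theta+m$ and $t_0\in nT\N$.
\end{itemize}
There are constants $R_1,C_1,\delta_1>0$ with the following property. If $0<\delta\leq\delta_1$ and
\begin{equation}\label{hyp}
\begin{gathered}
\|r(t)\|\leq\delta e^{-\beta(t-t_0)}\ \hbox{ for }t\geq t_0,\\
\sup_{\R}(u-U)(t_0)<\delta,\qquad\max_{|y|\leq R_1}(u-U)(t_0)<-C_1\delta,
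\end{gathered}
\end{equation}
then $u\leq U+Ce^{-\beta(t-t_0)}$ for $t\geq t_0$. The constants do not depend on $t_0$. They are the same for all $\theta$ in case {\rm (a)}, and for all integer translates of $\theta$ in case {\rm (b)}.
\end{lemma}

\begin{proof}
Let $\cL_U$ be the linearization at $U$. It is damped outside some $[-R,R]$, with $R$ independent of $\theta$.

{\bf Step 1:} an almost neutral direction.

For every $\eta>0$ we construct a bounded function $D>0$ and a function $b(t)\geq0$ such that
\begin{equation}\label{neutral}
|\cL_UD|\leq b(t)D,\qquad\int_s^tb\leq\eta(t-s)+C\quad\hbox{for }s\leq t .
\end{equation}
In addition, $D$ has a positive infimum on every strip $\{|y|\leq R'\}$, and $D\to0$ as $|y|\to\infty$, uniformly in $t$. In case (b) it may have downward jumps in time.

In case (a), take $D=U_{\theta'}-U_\theta$, where $h(\theta')-h(\theta)=\eps$ is small. By uniform continuity, the first inequality in \eqref{neutral} holds with $b=\eta/2+C_\eta|g^j([\theta,\theta'])|$ on $[jT,(j+1)T]$. The second follows from \eqref{mean} if $\eps$ is small. Since $h$ is uniformly continuous, the lengths $|g^j([\theta,\theta'])|$ are bounded below. This gives the lower bound on strips, by compactness.

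In case (b), take $D=U_{\theta'}-U_\theta$ for $0\leq t<nT$, with $\theta'>\theta$ close to $\theta$. Extend it by $D(t+nT,x+mL)=D(t,x)$, and take $b\equiv\eta$. The jumps are downward because $g^n(\theta')\geq\theta'+m$.

{\bf Step 2:} the supersolution.

Take $\eta=\beta/4$, and put
\begin{equation}\label{Y}
Y=\exp\Big(-\int_{t_0}^t(b+\eta)\Big)D-\delta_*e^{-\beta(t-t_0)}A .
\end{equation}
The factor in front of $D$ is at least $C^{-1}e^{-\beta(t-t_0)/2}$. Let $\cL$ be any operator whose potential is within $\eta/2$ of that of $\cL_U$. Use \eqref{damped} for $|y|\geq R$, and the lower bound on $D$ for $|y|\leq R$. For a small fixed $\delta_*>0$ we find $\kappa>0$ and $R_1\geq R$ such that
\[
\cL Y\leq-\kappa e^{-\beta(t-t_0)},\qquad Y(t_0)\leq-\kappa\ \hbox{ for }|y|\geq R_1 .
\]
Now let $\overline u=U-\delta Y/\kappa$. If $\delta$ is small, the operator associated with $U$ and $\overline u$ is of the above kind, so
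\[
\overline u_t-\overline u_{xx}-f(t,x,\overline u)\geq\delta e^{-\beta(t-t_0)}\geq r .
\]
The jumps of $\overline u$ are upward. With $C_1=\sup D/\kappa$, \eqref{hyp} gives $u(t_0)\leq\overline u(t_0)$. Hence $u\leq\overline u\leq U+Ce^{-\beta(t-t_0)}$.
\end{proof}

\begin{lemma}\label{localize}
The function $u$ satisfies \eqref{loc} in the variable $y=x-ct$.
\end{lemma}

\begin{proof}
By \eqref{cut} and symmetry, it is enough to bound $u$ from above for large $y$.

Suppose first that $\rho=m/n$ and $g^n(\theta)<\theta+m$ for some $\theta$. Then $U_\theta$ satisfies \eqref{strict}, and for each small $\delta$ we have a barrier $B$ of speed exactly $c$. Start it at a large time and far enough to the right. By \eqref{cut}, $u\leq B+\delta$ from then on. Thus $u\leq q^-+C\delta$ when $y$ and $t$ are large.

In all other cases there is a front $U_\theta$ as in Lemma \ref{absorb}. Choose $\delta\leq\delta_1$ so small that $U_\theta>q^-+C_1\delta$ on the strip of that lemma. Choose $t_0$ so large that $u(t_0)\leq q^++\delta/2$ and the condition on $r$ holds. Since $u(t_0)=q^-$ near $+\infty$, \eqref{hyp} holds for $U=U_{\theta+l}$ when $l\in\N$ is large. Hence $u\leq U_{\theta+l}+o(1)$.
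\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)}]
Let $\rho=m/n$. The function $F(t,y,u)=f(t,y+ct,u)$ has period $\tau=nT$ in $t$, and so do $q^\pm$ and $\varphi_{q^\pm}$ in the moving frame. By \eqref{cut} and Lemma \ref{localize}, Theorem \ref{localized} applies. The limit $W_i$ satisfies $W_i(t+nT,x+mL)=W_i(t,x)$. It is a front by \eqref{cut}, \eqref{loc} and the strong maximum principle.
\end{proof}

\subsection{The non-resonant case}
Let $\rho$ be irrational. We need an exponential separation estimate for the linearization. Estimates of this type on unbounded domains are due to H\'uska and Pol\'a\v{c}ik \cite{HP}. We give a direct proof, in the spirit of the squeezing method of Chen \cite{C}.

\begin{lemma}\label{separation}
There is $C_2>0$ such that, for each $\eps>0$ and all sufficiently large $J\in\N$, the following holds for all $\theta$ and $j$. If $z$ solves the equation linearized at $U_\theta$ and $\|z(jT)\|\leq1$, then
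\[
\|z((j+J)T)-M\Phi_*\|\leq\eps
\]
for some $M\in\R$ and some function $\Phi_*$ with $0\leq\Phi_*\leq1$ on $\R$ and $\Phi_*\geq1/C_2$ for $|y|\leq R_1$.
\end{lemma}

\begin{proof}
We count time from $jT$. All constants are independent of $\theta$ and $j$. Let $G(t,s)$ be the solution operator of the linearized equation, and put
\[
\Phi(t)=G(t,0)1,\qquad P(t)=\|\Phi(t)\|,\qquad m(t)=\min_{|y|\leq R_1}\Phi(t).
\]

{\bf Step 1:} estimates of $\Phi$.

The subsolution $Y$ in \eqref{Y} may be started at any time $s$, and it is negative outside the strip $|y|\leq R_1$ at that time. Comparison with it gives
\[
m(t)\geq C^{-1}e^{-\beta(t-s)/2}m(s)
\]
for large $t-s$. For bounded $t-s$, the same bound follows by comparison with the heat equation. By Harnack's inequality, $\max_{|y|\leq R_1}\Phi(t)\leq Cm(t+1)$. Inserting these bounds in Lemma \ref{tail}, we get
\[
\Phi(t)\leq C\big(e^{-\lambda|y|}+e^{-\beta t/2}\big)m(t+1).
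\]
Since $m(t+1)\leq P(t+1)\leq e^KP(t)$, it follows that, for $0\leq s\leq t$,
\begin{equation}\label{shape}
\begin{gathered}
P(t)\leq Cm(t),\qquad P(s)\leq Ce^{\beta(t-s)/2}P(t),\\
\Phi(t)\leq C\big(e^{-\lambda|y|}+e^{-\beta t/2}\big)P(t).
\end{gathered}
\end{equation}
By \eqref{shape} and \eqref{damped}, the function
\[
C\big(1-e^{-\beta(t-s)/2}\big)\Phi(t)/P(s)+e^{-\beta(t-s)}A
\]
is a supersolution for $t\geq s$ when $C$ is large. Hence
\begin{equation}\label{one}
G(t,s)1\leq C_3\big(\Phi(t)/P(s)+e^{-\beta(t-s)}\big).
\end{equation}
Finally, let $\eta>0$ be arbitrary, and let $D,b$ be as in \eqref{neutral}. For small $\delta_*>0$, the function $\exp(\int_0^t(b+\eta))D+\delta_*e^{-\beta t}A$ is a supersolution. Therefore
\begin{equation}\label{subexp}
P(t)\leq C_\eta e^{2\eta t}\quad\hbox{for every }\eta>0 .
\end{equation}

{\bf Step 2:} contraction.

By \eqref{shape}, there are $s_0$ and $R_2$ such that $\Phi(s)\leq P(s)/(2C_3)$ for $s\geq s_0$ and $|y|\geq R_2$. Suppose that, at some time $s\geq s_0$,
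\begin{equation}\label{ab}
|z(s)-M\Phi(s)|\leq\alpha\Phi(s)+\delta P(s).
\end{equation}
Write $z-M\Phi=z_1+z_2$, where $z_1,z_2$ are solutions with $|z_1(s)|\leq\alpha\Phi(s)$ and $|z_2(s)|\leq\delta P(s)$. The term $z_2$ is controlled by \eqref{one}.

The solutions $\alpha\Phi\pm z_1$ are nonnegative and have sum $2\alpha\Phi$. One of them, say $\alpha\Phi+z_1$, is at least $\alpha m(s+1)$ at time $s+1$ and $y=0$. By Harnack's inequality and \eqref{shape}, there is $\kappa\in(0,1)$ such that at time $s+2$ it is at least $4\kappa\alpha\Phi$ on $|y|\leq R_2$. So at that time it is at least $4\kappa\alpha(\Phi-P/(2C_3))$ on all of $\R$. By \eqref{one}, for $t\geq s+2$,
\[
-(1-2\kappa)\alpha\Phi(t)-C\alpha e^{-\beta(t-s)}P(s)\leq z_1(t)\leq\alpha\Phi(t).
\]
Thus \eqref{ab} holds at time $t$, with a new $M$ and with
\[
\alpha'=(1-\kappa)\alpha+C_3\delta,\qquad\delta'=Ce^{-\beta(t-s)/2}(\alpha+\delta)
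\]
in place of $\alpha$ and $\delta$. For a large fixed value of $t-s$, this linear map has spectral radius less than $1$.

At time $s_0$, \eqref{ab} holds with $M=0$, $\alpha=1$ and $\delta=0$. Iterating, and using \eqref{shape} at intermediate times, we obtain $\kappa'>0$ and numbers $M(t)$ with
\[
\|z(t)-M(t)\Phi(t)\|\leq Ce^{-\kappa't}P(t).
\]
By \eqref{subexp}, the right-hand side tends to $0$. Take $\Phi_*=\Phi(JT)/P(JT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (ii)}]
Let $\Theta^+$ be the set of $\theta$ for which $U=U_\theta$ satisfies \eqref{hyp} for some $t_0\in T\N$ and $0<\delta\leq\delta_1$. Let $\Theta^-$ be the analogous set for $U-u$ in place of $u-U$. Both sets are open, and both are nonempty by the proof of Lemma \ref{localize}. By Lemma \ref{absorb},
\[
u\leq U_\theta+O(e^{-\beta t})\ \hbox{ for }\theta\in\Theta^+,\qquad
u\geq U_\theta-O(e^{-\beta t})\ \hbox{ for }\theta\in\Theta^- .
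\]
In particular $\Theta^+$ is bounded below. If the two sets meet, the proof is finished. Otherwise $\theta_*=\inf\Theta^+$ belongs to neither of them. Put $v=u-U_{\theta_*}$.

We first show that $\|v(jT)\|\to0$ along some sequence. If $\theta\in\Theta^+$ is close to $\theta_*$, then \eqref{mean} shows that $\|(U_\theta-U_{\theta_*})(jT)\|$ is small for infinitely many $j$. Hence the positive part of $v(jT)$ tends uniformly to $0$ along some sequence $j\to\infty$. Suppose that $\|v(jT)\|$ stays bounded away from zero along it. By Lemma \ref{localize} and the strong maximum principle, $v((j+1)T)$ is then bounded above by a negative constant on $|y|\leq R_1$, while its positive part still tends to $0$. This would put $\theta_*$ in $\Theta^+$.

Now let $\nu_j=\|v(jT)\|+e^{-\beta jT}$, and let $\eps$ and $J$ be as in Lemma \ref{separation}. If $j$ is large and $\nu_j$ is small, then on $[jT,(j+J)T]$ the function $v/\nu_j$ is within $\eps$ of the solution of the linearized equation with the same initial value. Here we use $\beta<\gamma$. Hence
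\[
\|v((j+J)T)/\nu_j-M\Phi_*\|\leq2\eps .
\]
If $|M|>C_2(3C_1+2)\eps$, then \eqref{hyp} or its counterpart holds at $t_0=(j+J)T$ with $\delta=3\eps\nu_j$. This is impossible, since $\theta_*\notin\Theta^+\cup\Theta^-$. Therefore $\|v((j+J)T)\|\leq C\eps\nu_j$, with $C$ independent of $\eps$ and $J$.

Choose $\eps$ with $C\eps\leq1/4$, and then $J$ with $e^{-\beta JT}\leq1/4$. We get $\nu_{j+J}\leq\nu_j/2$ whenever $j$ is large and $\nu_j$ is small. Such $j$ exist by the previous paragraph, so $v$ decays exponentially. Thus the theorem holds with $W_i=U_{\theta_*}$.
\end{proof}

\section{Genericity of resonance: Proof of Theorem \ref{generic}}\label{sec-gen}

Let $f\in\mathcal B$. The smallest and the largest periodic solutions in $[0,1]$ are not linearly unstable, so they are $q^-$ and $q^+$. By Proposition \ref{suff}, there is no other platform.

Periodic solutions for nearby nonlinearities are close to periodic solutions for $f$, by compactness. The principal eigenvalue is continuous, and $q^\pm$ have unique continuations by the implicit function theorem. Hence $\mathcal B$ is open and $q^\pm$ depend continuously on $f$.

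{\bf Step 1:} continuity of the speed.

Suppose that a solution $V$ for $f$ satisfies the hypotheses of Lemma \ref{barrier}, and let $B$ be a corresponding barrier. If $\tilde f$ is close to $f$, any front connecting its stable states, shifted far to the left, starts below $B$. It then stays below $B+\delta$, so its speed is at most $mL/(nT)$. The reverse of \eqref{strict} gives the reverse bound.

Taking $V=U_\theta$ and $m/n$ on either side of the rotation number, we see that $c$ is continuous. We also see that every front connecting $q^-$ to $q^+$ has speed $c(f)$.

{\bf Step 2:} if $c(f)$ is non-resonant, or if a continuous pulsating wave exists, then $c(f+\lambda)>c(f)$ for small constants $\lambda>0$.

Let $\tilde U$ be a front for $f+\lambda$. Its end states lie strictly above $q^\pm$, so $\tilde U(0)\geq U_\theta(0)$ for some $\theta$. Comparison gives $\tilde U(T)\geq U_\theta(T)+\kappa\lambda$, with $\kappa>0$ independent of $\theta$. By uniform continuity, $\tilde U(T)\geq U_{g(\theta)+\sigma}(0)$, with $\sigma>0$ independent of $\theta$. Iterating, we find that $c(f+\lambda)T/L$ is at least the rotation number of $g+\sigma$. In the non-resonant case this exceeds $c(f)T/L$.

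If a continuous pulsating wave exists, apply the same argument to the family $\Psi(t,x,x-ct-s)$. It gives a gain $\sigma$ in $s$ in each period, so $c(f+\lambda)\geq c(f)+\sigma/T$.

Let $\mathcal B_0$ be the open set of those $f$ near which $c$ is constant. By Step 2, each $f\in\mathcal B_0$ has a resonant speed and no continuous pulsating wave.

{\bf Step 3:} $\mathcal B_0$ is dense.

By Steps 1 and 2, any $f\in\mathcal B$ can be approximated by nonlinearities with resonant speed. So assume that $c(f)T/L=m/n$. Choose $\theta_0$ with $g^n(\theta_0)=\theta_0+m$, and choose $\theta_1$ outside the orbit of $\theta_0$ under $g$ and integer translations. The sets
\[
O_i=\{g^j(\theta_i)+l:\ 0\leq j<n,\ l\in\Z\},\qquad i=0,1,
\]
are disjoint and locally finite. Assume that $g^n(\theta_1)\leq\theta_1+m$; in the opposite case, reverse the signs below.

Let $\chi(t,x,u)$ be smooth and periodic in $(t,x)$. Modulo the periods, let it consist of a positive bump at $(T/2,0,U_{\theta_0}(T/2,0))$ and a negative bump at $(T/2,0,U_{\theta_1}(T/2,0))$. Take the supports so small that the first bump misses the graphs of $U_\theta$, $\theta\in O_1$, over $0\leq t\leq T$, the second misses those with $\theta\in O_0$, and both miss the graphs of $q^\pm$.

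For small $\eps>0$, the nonlinearity $f+\eps\chi$ belongs to $\mathcal B$ and has the same states $q^\pm$. For it, on $[0,nT]$, the front $U_{\theta_1}$ is a supersolution, $U_{\theta_0}$ is a subsolution, and neither is a solution. By the strong maximum principle, the solution starting from $U_{\theta_1}(0)$ satisfies \eqref{strict}, and the one starting from $U_{\theta_0}(0)$ satisfies the reverse inequality. By Step 1, the speed equals $mL/(nT)$ in a neighborhood of $f+\eps\chi$. Thus $f+\eps\chi\in\mathcal B_0$, and the proof is complete. \qed

\end{document}
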